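\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\uu}{{\bf u}}
\newcommand{\ww}{{\bf w}}
\newcommand{\ee}{{\bf e}}
\newcommand{\pp}{{\bf p}}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf Shock and Rarefaction Waves for the Exterior Problem of the Multidimensional Burgers Equation with Large Nonradial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large-time behavior of the viscous Burgers system outside a ball of radius $r_0$ in $\R^n$, $n\ge2$, with radial boundary velocity $v_-$ and radial far field $v_+$. If $\min\{v_-,v_-+v_+\}\ge12n\mu/r_0$, every solution whose initial data approach the far field at a mild algebraic rate converges uniformly to a stationary wave followed by a rarefaction wave or by an expanding viscous shock. The data need not be small, symmetric or irrotational. The shock is located up to $o(1)$: its position consists of a linear term, an explicit logarithmic term, and a continuous function of the direction. For radial data of any size we classify the asymptotics for all $v_\pm$ and all $n\ge2$, which settles the cases left unsolved by Yang, Zhao and Zhao. Throughout the range in which an expanding shock exists, it also attracts all data that are uniformly close to some radial datum. The main tool is a comparison principle for the system, in which a pair of scalar barriers is replaced by a moving ball in velocity space.
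\end{abstract}

\section{Introduction}

Let $n\ge2$, $\mu,r_0>0$ and $\Omega=\{x\in\R^n:|x|>r_0\}$, and write $r=|x|$, $\ee=x/r$. We study the behavior as $t\to\infty$ of the vector field $\uu(t,x)\in\R^n$ that solves
\begin{equation}\label{main}
\begin{aligned}
\uu_t+(\uu\cdot\nabla)\uu&=\mu\Delta\uu,&&t>0,\ x\in\Omega,\\
\uu&=v_-\ee,&&t>0,\ r=r_0,\\
\uu(0,x)&=\uu_0(x),&&x\in\Omega.
\end{aligned}
\end{equation}
Given $v_\pm\in\R$, we call $\uu_0$ \emph{admissible} if it is continuous on $\overline\Omega$, equals $v_-\ee$ on $\partial\Omega$, and satisfies
\begin{equation}\label{data}
\uu_0(x)=\Big(v_++\frac{\mu\beta}{r}\Big)\ee+O(r^{-\gamma})\qquad\text{for some }\beta\in\R,\ \gamma>1.
\end{equation}
Localized perturbations of $v_+\ee$ have $\beta=0$, and those of a stationary wave with $v_+\neq0$ have $\beta=n-1$. Radial data $\uu_0=v_0(r)\ee$ give radial solutions $\uu=v(t,r)\ee$, where
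\begin{equation}\label{radial}
v_t+vv_r=\mu\Big(v_{rr}+(n-1)\Big(\frac vr\Big)_r\Big),\qquad v(t,r_0)=v_-.
\end{equation}

For $n=1$ the possible asymptotic states are a stationary wave, a rarefaction wave, their superposition, and a viscous shock. The signs of $v_\pm$ and $v_-\pm v_+$ decide which one occurs \cite{LMN,LN,LY}. The central question for \eqref{main} is how the dimension changes this picture. There are three obstacles.
\begin{itemize}
\item Equation \eqref{radial} is not translation invariant, so there is no traveling wave to perturb from.
\item The state behind an outgoing wave is not $v_-$, and has to be identified.
\item Without symmetry, \eqref{main} is a system that is neither conservative nor order preserving. Vorticity may be present initially or be created at the boundary, so the Hopf--Cole transformation does not apply.
\end{itemize}
With $V_-=v_--\mu(n-1)/r_0$, the known results are as follows.
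\begin{itemize}
\item \emph{Radial solutions.} Hashimoto and Matsumura \cite{HM} classified the asymptotic states for $n=3$, where $v-2\mu/r$ solves the one-dimensional equation. For $n>3$, the superposition of a stationary wave and a rarefaction wave was treated in part of the range $V_-\le0\le v_+$ in \cite{H14,H16,HM}. Yang, Zhao and Zhao \cite{YZZ}, extending \cite{HM}, proved that the stationary wave is stable under small perturbations when $v_+<0$ and $V_-\le|v_+|$. Stationary waves for $n=2$ were studied in \cite{ZZ}.
\item \emph{Nonradial solutions.} The available theorems concern small perturbations of stationary waves. Hashimoto \cite{H20} treated small waves with $v_+=0$. Q.~Zhao \cite{Zneg} gave the exact Bessel function criterion for the existence of a stationary wave with $v_+<0$ and proved its stability. In \cite{Zpos} the same author proved stability in $L^\infty$ of the stationary wave with $v_+>0$, which exists for exactly one value of $v_-$.
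\end{itemize}
In particular the cases $0<V_-<v_+$ and $V_->|v_+|$ are listed as unsolved for $n>3$ in \cite[Table 2]{YZZ}. As far as we know they have remained open, even for radial solutions, apart from the curve treated in \cite{Zpos}. We know of no result on nonradial shock or rarefaction waves for \eqref{main} in any dimension.

Our results are expressed through one number. Let $K_\nu$ be the modified Bessel function. Put $c=0$ if $v_-\le2\mu(n-2)/r_0$, and otherwise define $c>0$ by
\begin{equation}\label{c}
c\,\frac{K_{n/2}(cr_0/2\mu)}{K_{n/2-1}(cr_0/2\mu)}=v_-.
\end{equation}
We show that $c$, rather than $v_-$ or $V_-$, is the state that the obstacle presents to the far field. Table 1 gives the outcome.

\begin{table}[ht]
\centering
\caption{Asymptotic states of \eqref{main}}
\smallskip
\begin{tabular}{|c|c|l|}
\hline
Case&Far field&Asymptotic state\\ \hline
(A)&$v_+<-c$&stationary wave\\ \hline
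(B)&$v_+=-c<0$&stationary wave $+$ shock at a distance of order $\log t$\\ \hline
(C)&$|v_+|<c$&stationary wave $+$ expanding shock from $c$ to $v_+$\\ \hline
(D)&$v_+\ge c$&stationary wave $+$ rarefaction wave from $c$ to $v_+$\\ \hline
\end{tabular}
\end{table}

The table holds for all admissible radial data (Theorem \ref{T3}). Under the condition
\begin{equation}\label{large}
\min\{v_-,\,v_-+v_+\}\ge\frac{12n\mu}{r_0}
\end{equation}
it holds for \emph{all} admissible data (Theorem \ref{T1}). Every pair with $v_->0$ and $v_-+v_+>0$ satisfies \eqref{large} once $\mu/r_0$ is small. For the remaining parameters with $c>0$ and $v_+>-c$, the table holds in a uniform neighborhood of each radial datum (Theorem \ref{T2}). In case (C) the shock is located at
\[
r=\frac{c+v_+}2\,t-\frac{\mu(n-1-\beta)}{c-v_+}\log t+\sigma(\ee)+o(1),\qquad\sigma\in C(\Sp^{n-1}).
\]
Front laws of this form are known for scalar reaction-diffusion equations \cite{Rou,RR}. Weak expanding viscous shocks driven by a piston were recently shown to be stable under small radial perturbations for the Navier--Stokes--Fourier system \cite{HWY}.

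We now describe the ideas. Fixed convex sets are invariant regions for \eqref{main} in the sense of \cite{Wei,CCS}, but they cannot locate a wave. We confine $\uu(t,x)$ instead to the ball whose diameter is the segment from $b(t,r)\ee$ to $a(t,r)\ee$. Such a ball is invariant if $a$ and $b$ are a supersolution and a subsolution of \eqref{radial} with an explicit margin (Lemma \ref{ball}). A first family of balls, built on the solution $x/t$, erases the size of the initial data near the obstacle. A scalar front then expels what remains of the perturbation. On the scale $r\sim t$ we identify the set of all limit values of $\uu$, in the spirit of the relaxed limits of \cite{BP}. As in \cite{Zpos}, the angular momentum controls the tangential velocity. A second family of balls, with shifts as in \cite{FM}, traps the shock in a layer of bounded width. Finally, the mass of this layer along each ray satisfies a heat equation on the sphere up to an integrable error, as the position of a planar scalar front does in \cite{Goo}. Its limit gives $\sigma$.

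Section 2 contains the properties of the stationary waves, two comparison lemmas and the statements of the theorems. Section 3 contains the proofs of the theorems.

\vskip2mm
\noindent\textbf{Notations:} We measure $x$, $t$ and $\uu$ in the units $r_0$, $r_0^2/\mu$ and $\mu/r_0$, so that \emph{from now on $\mu=r_0=1$}. We may assume $1<\gamma\le3/2$ in \eqref{data}. We put
\[
N=n-1,\qquad s=\frac{c+v_+}2,\qquad d=\frac{c-v_+}2,\qquad j=\frac{N-\beta}2,\qquad m_0=\max\{0,-v_+\},
\]
and $q=\uu\cdot\ee$, $\uu^\perp=\uu-q\ee$, $[f]^+=\max\{f,0\}$. The gradient and Laplacian of the unit sphere are $\nabla_\Sp$ and $\Delta_\Sp$. We use the operators
\[
P=\partial_t+\uu\cdot\nabla-\Delta,\qquad\BB[v]=v_t+vv_r-v_{rr}-N(v/r)_r.
\]
Thus $P\uu=0$, and $Pf=f_t+(q-N/r)f_r-f_{rr}$ for $f=f(t,r)$. Constants $C$ may depend on the parameters and on the solution.

\section{Preliminaries and main results}

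We use the following standard facts, which follow from the local theory, the maximum principle for $|\uu|^2$ and the linear estimates in \cite{LSU}. For admissible data, \eqref{main} has a unique bounded solution that is continuous for $t\ge0$, smooth for $t>0$, and satisfies
\[
|\uu|\le\|\uu_0\|_{L^\infty},\qquad|\nabla\uu|\le C(1+t^{-1/2}).
\]
Each derivative of $\uu$ is bounded for $t\ge1$. On bounded time intervals, $\uu$ depends continuously on $\uu_0$ in the uniform norm.

A \emph{stationary wave} is a time-independent solution of \eqref{radial} on $[1,\infty)$. The Bessel description of these waves is found in \cite{Zneg,Zpos}. We prove it in the form that we need. Let $\nu=(n-2)/2$.

\begin{lemma}\label{stat}
The number $c$ is well defined, and the following statements hold.
\begin{itemize}
\item[(i)] The stationary waves consist of a largest one $\phi$, with $\phi(\infty)=c$, and of one wave $\phi_w$ with $\phi_w(\infty)=w$ for each $w<-c$. Their derivatives vanish at infinity. The map $w\mapsto\phi_w$ is continuous in $L^\infty$, and $\phi_w\to\phi$ locally uniformly as $w\uparrow-c$.
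\item[(ii)] Let $c>0$ and $\psi=\phi-N/r$. Then $\phi=-2Z'/Z$ with $Z=r^{-\nu}K_\nu(cr/2)$, and
\[
c<\phi\le v_-,\qquad0<-\phi'\le Cr^{-2},\qquad\psi=c+O(r^{-2}),\qquad\min\{c,\psi\}\ge v_--2N.
\]
If $v_-\ge3N$, then $|\phi'|\le2N$. The sign of $V_--c$ is that of $n-3$.
\end{itemize}
\end{lemma}

\begin{proof}
A stationary wave $f$ solves $f'=f^2/2-Nf/r-2\lambda$ for a constant $\lambda$, and it decreases when $\lambda$ increases. Equivalently, $f=-2Z'/Z$, where the radial solution of
\[
\Delta Z=\lambda Z,\qquad Z(1)=1,\qquad Z'(1)=-v_-/2
\]
is positive. For $\lambda<0$ this solution oscillates. For $\lambda=0$ it equals $1-\frac{v_-}2\int_1^r\tau^{-N}d\tau$. This is positive exactly when $v_-\le2(n-2)$, and then $f(\infty)=0$.

Let $\lambda=k^2$ with $k>0$. Put $Z_k=r^{-\nu}K_\nu(kr)$ and
\[
\Gamma(k)=-2Z_k'(1)/Z_k(1)=2kK_{\nu+1}(k)/K_\nu(k).
\]
Green's formula gives $(\Gamma(l)-\Gamma(k))Z_k(1)Z_l(1)=2(l^2-k^2)\int_1^\infty Z_kZ_lr^Ndr$. Hence $\Gamma$ increases strictly, from $\Gamma(0+)=2(n-2)$ to $\infty$, and $c$ is well defined. Write $Z=Ar^{-\nu}I_\nu(kr)+BZ_k$. The Wronskian shows that $A$ and $(Z/Z_k)'$ have the sign of $\Gamma(k)-v_-$. So $Z>0$ exactly when $2k\ge c$. Moreover $f(\infty)=c$ if $2k=c$, while $f(r)\to-2k$ locally uniformly in $k>c/2$. Continuous dependence on $\lambda$ now gives (i).

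For (ii), a classical integral formula for $K_\nu$ gives
\[
Z=Cr^{-N/2}e^{-cr/2}\int_0^\infty e^{-\tau}\Big(\tau+\frac{\tau^2}{cr}\Big)^{(n-3)/2}d\tau.
\]
Therefore $\psi=c+(n-3)\vartheta(r)/r$, where $\vartheta$ is the mean of $\tau/(\tau+cr)$ with respect to this integrand. We have $0<\vartheta<1$ and $\vartheta=O(1/r)$. This gives $\phi>c$ and the statements on $\psi$, $c$ and $V_-=\psi(1)$. Finally $\phi''=\psi\phi'+N\phi/r^2$, so that
\[
-\phi'(r)=\int_r^\infty\frac{N\phi(\tau)}{\tau^2}\exp\Big(-\int_r^\tau\psi\Big)d\tau.
\]
Hence $0<-\phi'\le Cr^{-2}$. If $v_-\ge3N$, then $\psi\ge N$ and $\phi\le2\psi$, so the integral is at most $2N$.
\end{proof}

We turn to the comparison lemmas. For any smooth $v(t,r)$ one has
\[
P(v\ee)=\big(\BB[v]+(q-v)v_r\big)\ee+\frac vr\uu^\perp.
\]
Put $y=|\uu-v\ee|$ and, where $y>0$, $z=(q-v)/y\in[-1,1]$. Convexity of the norm gives
\begin{equation}\label{kato}
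Py\le-z\BB[v]-y\Big(z^2v_r+(1-z^2)\frac vr\Big)\qquad\text{where }y>0.
\end{equation}
For $b\le a$, let $\DD[b,a]$ be the closed ball in $\R^n$ with center $\frac12(a+b)\ee$ and radius $\frac12(a-b)$. It grows with the interval $[b,a]$. If $\uu\in\DD[b,a]$, then $|\uu-p\ee|\le\max\{a-p,p-b\}$ for every $p\in\R$.

\begin{lemma}[Moving balls]\label{ball}
Let $\mathcal D=\{T\le t\le T_1,\ r\ge r_1(t)\}$, with $r_1\ge1$ continuous. Let $a(t,r)>b(t,r)$ be smooth on $\mathcal D$, with $a_r$ and $b_r$ bounded. Put $v=(a+b)/2$ and $h=(a-b)/2$, and assume
\begin{equation}\label{ballcond}
\BB[a]\ge\Pi h,\qquad\BB[b]\le-\Pi h,\qquad\text{where }\ \Pi=\frac N{r^2}+\Big[v_r-\frac vr\Big]^+.
\end{equation}
If $\uu\in\DD[b,a]$ on the parabolic boundary of $\mathcal D$, then $\uu\in\DD[b,a]$ in $\mathcal D$.
\end{lemma}

\begin{proof}
Since $q=v+zy$, \eqref{kato} gives $P(y-h)\le-Q(z)+C(y-h)$ where $y>h$. Here
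\[
Q(z)=h_t+(v+zh)h_r-\Delta h+z\BB[v]+h\Big(z^2v_r+(1-z^2)\frac vr\Big).
\]
Expanding $\BB[v\pm h]$, we find
\[
Q(z)=\frac{1+z}2\Big(\BB[a]-\frac{Nh}{r^2}\Big)+\frac{1-z}2\Big(-\BB[b]-\frac{Nh}{r^2}\Big)-(1-z^2)h\Big(v_r-\frac vr\Big).
\]
By \eqref{ballcond}, $Q\ge0$ on $[-1,1]$. The function $y-h$ grows at most linearly, so the maximum principle gives $y\le h$.
\end{proof}

The second lemma says that a disturbance of amplitude $\ell$ cannot advance against a current faster than $\ell/2$.

\begin{lemma}\label{sweep}
Let $\mathcal D=\{T\le t\le T_1,\ r_1(t)\le r\le r_2(t)\}$ be compact, and let $X(t,r)$ be affine with $|X_r|=1$. Let $0<\ell<2p$ and $0\le\theta<\frac14(p-\ell/2)^2$. Suppose that $y\le\ell$ is continuous on $\mathcal D$, and that where $y>0$ it is smooth and
\[
Py\le\theta y,\qquad PX\ge p-y.
\]
If $y\le0$ on the part of the parabolic boundary where $X<0$, then $y\le Ce^{\kappa X}$ in $\mathcal D$. The constants $C,\kappa>0$ depend only on $p$ and $\ell$.
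\end{lemma}

\begin{proof}
Put $D=p-\ell/2$ and $H=\ell+D$. Let $h$ solve $h'=\frac12h(H-h)$ with $h(0)=\ell+D/2$. Then $0<h(X)\le Ce^{HX/2}$, and $y<h(X)$ on the parabolic boundary. At a first point of contact we would have $y=h\le\ell$ and $Py\ge Ph$. But at such a point
\[
Ph=h'PX-h''\ge h'\Big(p-\frac H2\Big)\ge\frac{D^2}4h>\theta y,
\]
which is a contradiction.
\end{proof}

To state the theorems, define the shock and rarefaction profiles
\[
W(\xi)=s-d\tanh(d\xi/2),\qquad\mathcal R(\lambda)=\max\{c,\min\{\lambda,v_+\}\}.
\]
The first theorem concerns arbitrary data.

\begin{theorem}\label{T1}
Let $n\ge2$ and $\min\{v_-,v_-+v_+\}\ge12n$. Then $c>0$ and $v_+>-c$, and the following hold for every admissible $\uu_0$.
\begin{itemize}
\item[(i)] There are $C,\delta>0$ such that
\begin{equation}\label{E}
|\uu(t,x)-\phi(r)\ee|\le Ce^{-\delta t}\qquad\text{for }1\le r\le\delta t.
\end{equation}
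\item[(ii)] If $v_+<c$, there is $\sigma\in C(\Sp^{n-1})$ such that, with $S(t)=st-\frac jd\log t$,
\begin{equation}\label{shock}
\lim_{t\to\infty}\sup_{x\in\Omega}\Big|\uu(t,x)-\Big(\phi(r)-c+W\big(r-S(t)-\sigma(\ee)\big)\Big)\ee\Big|=0.
\end{equation}
\item[(iii)] If $v_+\ge c$, then
\begin{equation}\label{rare}
\lim_{t\to\infty}\sup_{x\in\Omega}\big|\uu(t,x)-\big(\phi(r)-c+\mathcal R(r/t)\big)\ee\big|=0.
\end{equation}
\end{itemize}
\end{theorem}

The second theorem covers every expanding shock. The radial part of the data is still arbitrary.

\begin{theorem}\label{T2}
Let $n\ge2$, $c>0$ and $v_+>-c$. For every admissible radial datum $v_0\ee$ there is $\epsilon_0>0$ such that (i)--(iii) of Theorem \ref{T1} hold for all admissible $\uu_0$ with $\|\uu_0-v_0\ee\|_{L^\infty}\le\epsilon_0$.
\end{theorem}

The third theorem is the complete radial classification.

\begin{theorem}\label{T3}
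Let $n\ge2$ and $v_\pm\in\R$, and let $\uu_0=v_0\ee$ be admissible and radial.
\begin{itemize}
\item[(A)] If $v_+<-c$, then $v(t,\cdot)\to\phi_{v_+}$ uniformly.
\item[(B)] If $v_+=-c<0$, then \eqref{shock} holds with a constant $\sigma$ and
\[
S(t)=\frac1c\log\Big(t^{-j}\Big(1+\int_1^t\tau^jd\tau\Big)\Big).
\]
\item[(C)] If $|v_+|<c$, then \eqref{shock} holds with a constant $\sigma$ and $S(t)=st-\frac jd\log t$.
\item[(D)] If $v_+\ge c$, then \eqref{rare} holds.
\end{itemize}
\end{theorem}

\begin{remark}
When $c>0$, we have $c=V_-$ only for $n=3$. For $n\ge4$ and $n-1<v_-\le2(n-2)$, no radial solution develops an outgoing shock, although $V_->0$. In case (B) with $\beta<n+1$, $S(t)-c^{-1}\log t$ converges in every dimension; compare the one-dimensional drift in \cite{LY}.
\end{remark}

\begin{remark}
The constant $12n$ is not optimized. We do not know whether Theorem \ref{T1} holds for all $c>0$ and $v_+>-c$, and outside this range we treat only radial data. We expect $\sigma$ to be nonconstant in general, because the total angular diffusion time $\int^\infty S^{-2}dt$ is finite, but we do not prove this.
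\end{remark}

\section{Proofs of the main results}

Each of the three subsections proves one theorem.

\subsection{Proof of Theorem \ref{T1}}

By Lemma \ref{stat}, the hypothesis implies $c\ge v_--2N>m_0$. The theorem therefore follows from the next two propositions.

\begin{proposition}[Convergence near the obstacle]\label{near}
If $\min\{v_-,v_-+v_+\}\ge12n$, then \eqref{E} holds for every admissible $\uu_0$.
\end{proposition}

\begin{proposition}[Formation of the outgoing wave]\label{out}
Let $c>0$ and $v_+>-c$, let $\uu_0$ be admissible, and assume \eqref{E}. Then (ii) and (iii) of Theorem \ref{T1} hold.
\end{proposition}

We begin with a bound in which the size of the data enters only through a decaying term.

\begin{lemma}\label{forget}
Let $m>m_0$, $M>0$ and $R\ge\max\{1,n/m\}$. Suppose that $|\uu(T_0,x)-v_+\ee|\le m+v_+$ for $r\ge R_1$, and that $\uu\in\DD[-m,m+2M]$ for $r=R$, $T_0\le t\le T_1$. Then, for $r\ge R$ and $T_0\le t\le T_1$,
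\[
\uu\in\DD\Big[-m-\frac{nM}{mr}-\varrho,\ m+2M+\varrho\Big],\qquad\varrho=\frac{2r}{1+t}+\frac{\sqrt L}{(1+t)^{1/4}}.
\]
Here $L$ depends only on $n,m,v_+,T_0,R_1$ and a bound for $\|\uu_0\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Put $\tau=1+t$, $\tilde r=(r^2+L\tau^{3/2})^{1/2}$ with $L\ge4n$, and $A=nM/m$. Define
\[
a=\frac{r+\tilde r}\tau+m+2M,\qquad b=b_0-m-\frac Ar,\qquad b_0=\frac{r-\tilde r}\tau.
\]
For large $L$, at time $T_0$ the ball $\DD[b,a]$ contains $\DD[-m,m+2v_+]$ for all $r$, and contains $\{|\pp|\le\|\uu_0\|_{L^\infty}\}$ for $r\le R_1$. So $\uu\in\DD[b,a]$ on the parabolic boundary. Since $(r+\tilde r)/\tau\le\varrho$, it suffices to check \eqref{ballcond}.

We have $v=r/\tau+M-A/(2r)$ and $A/r\le M$. Hence $v_r\le v/r$, and \eqref{ballcond} becomes
\begin{equation}\label{two}
a_t+aa_r-\Delta a+\frac{Nv}{r^2}\ge0\ge b_t+bb_r-\Delta b+\frac{Nv}{r^2}.
\end{equation}
We use $\tilde r_t=3L\tau^{1/2}/(4\tilde r)$, $\Delta\tilde r\le n/\tilde r$, $\Delta r=N/r$ and
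\[
\frac N{r\tau}\le\frac{Nv}{r^2}\le\frac N{r\tau}+\frac{NM}{r^2}.
\]
Since $a_r\ge1/\tau$, we get $a_t+aa_r\ge\tilde r_t/\tau\ge n/(\tilde r\tau)$. This proves the first inequality in \eqref{two}. Since $r(\tilde r-r)\le L\tau^{3/2}/2$,
\[
b_{0,t}+b_0b_{0,r}-\Delta b_0\le-\frac{\tilde r_t}\tau+\frac{r(\tilde r-r)}{\tilde r\tau^2}+\frac n{\tilde r\tau}-\frac N{r\tau}\le-\frac N{r\tau}.
\]
Also $b_0\le0\le b_{0,r}$, so $bb_r\le b_0b_{0,r}-mA/r^2$. Finally $\Delta(A/r)=(3-n)A/r^3\le M/r^2$. The right side of \eqref{two} is therefore at most $(-mA+M+NM)/r^2=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{near}]
Apply Lemma \ref{forget} with $T_0=0$, $R=1$, $M=4n$ and $m=v_--8n\ge M+m_0$. Choose $T>3$ such that $\varrho\le1$ for $t\ge T$, $r\le t/3$. In this region
\[
y:=|\uu-\phi\ee|\le v_-+m+n+1=2v_--7n+1=:\ell.
\]
By \eqref{kato} and Lemma \ref{stat}, $Py\le2Ny$. For $X=r-(t-T)/3$ we have
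\[
PX\ge\psi-y-\tfrac13\ge p-y,\qquad p=v_--2n+1.
\]
Moreover $\frac14(p-\ell/2)^2=(3n+1)^2/16>2N$. We have $X>0$ on $t=T$ and on $r=t/3$, and $y=0$ on $r=1$. Lemma \ref{sweep} gives $y\le Ce^{\kappa(r-t/3)}$, and \eqref{E} follows.
\end{proof}

The proof of Proposition \ref{out} takes four lemmas. The first concerns the far field.

\begin{lemma}\label{far}
For every admissible $\uu_0$ there is $\bar s>2|s|+|v_+|$ such that
\[
|\uu-(v_++\beta/r)\ee|\le Ctr^{-\gamma}\qquad\text{for }t\ge1,\ r\ge\bar st.
\]
\end{lemma}

\begin{proof}
By \eqref{kato}, the left side $y$ satisfies $Py\le C_1(y/r+r^{-2})$. Put $\varrho=r-kt$. If $k$ is large, then on $\{\varrho\ge1\}$
\[
P\varrho^{-\gamma}=\gamma\varrho^{-\gamma-1}\Big(k-q+\frac Nr-\frac{\gamma+1}\varrho\Big)\ge\frac{C_1}r\varrho^{-\gamma}.
\]
Since $\varrho^{-\gamma}\ge r^{-2}$, a large multiple of $(1+t)\varrho^{-\gamma}$ is a supersolution. It dominates $y$ on $\varrho=1$ and, by \eqref{data}, at $t=0$. Take $\bar s\ge2k+2$.
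\end{proof}

Let $\Sigma$ be the set of all limits $(\xi,\pp)$, $\xi\ne0$, of sequences $(x_i/t_i,\uu(t_i,x_i))$ with $t_i\to\infty$. The next lemma includes the case $c=0$ for later use.

\begin{lemma}\label{hyp}
Let $s\ge0$. Suppose that all $(\xi,\pp)\in\Sigma$ with $|\xi|$ sufficiently small satisfy $\pp=c\xi/|\xi|$ if $c>0$, and $|\pp|\le|\xi|$ if $c=0$. Then each point of $\Sigma$ has the form $(\lambda\omega,\bar q\omega)$ with $\lambda>0$, $|\omega|=1$, and
\begin{gather}
\min\{\lambda,v_+\}\le\bar q\le\max\{\lambda,c\},\label{h1}\\
\bar q=c\ \text{ if }\lambda<\min\{c,s\},\qquad\bar q=v_+\ \text{ if }\lambda>\max\{v_+,s\}.\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: a maximum principle on $\Sigma$.} Let $\mathcal A=\{\lambda_1\le|\xi|\le\lambda_2\}$ with $\lambda_1>0$, and let $\Sigma_{\mathcal A}$ be the compact part of $\Sigma$ over $\mathcal A$. Let $F(\xi,\pp)$ be smooth, and affine in $\pp$. We claim that $F|_{\Sigma_{\mathcal A}}$ has a maximum point at which
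\begin{equation}\label{alt}
\xi\in\partial\mathcal A\qquad\text{or}\qquad(\pp-\xi)\cdot\nabla_\xi F\ge0.
\end{equation}
This condition is closed, so it suffices to prove the claim for $F+\epsilon|\pp|^2$ with $\epsilon>0$. Call the maximum of this function $F_*$, and put $f=F(x/t,\uu)+\epsilon|\uu|^2$. For $x/t\in\mathcal A$,
\[
Pf\le\frac1t\Big(\uu-\frac xt\Big)\cdot\nabla_\xi F+\frac C{t^2}+\frac Ct|\nabla\uu|-2\epsilon|\nabla\uu|^2\le\frac1t\Big(\uu-\frac xt\Big)\cdot\nabla_\xi F+\frac{C_\epsilon}{t^2}.
\]
Suppose that \eqref{alt} fails at every maximum point. By compactness there is $\eta>0$ such that, for large $t$, the inequality $f\ge F_*-\eta$ implies $x/t\notin\partial\mathcal A$ and $Pf\le-\eta/t$. The maximum principle gives $f\le\max\{F_*-\eta,\,C-\frac\eta2\log t\}$ for $x/t\in\mathcal A$. This is impossible, because $F_*$ is attained over the interior of $\mathcal A$.

\emph{Step 2: proof of \eqref{h1}.} We take $\lambda_2>\bar s$, so that $\pp=v_+\xi/|\xi|$ on the outer boundary by Lemma \ref{far}, and we let $\lambda_1\to0$. The function $F=\xi_kp_l-\xi_lp_k$ satisfies $(\pp-\xi)\cdot\nabla_\xi F=-F$. By \eqref{alt} its maximum is at most $C\lambda_1$. As $k,l$ are arbitrary, $\pp$ is parallel to $\xi$ on $\Sigma$.

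Next take $F=\pm(\pp\cdot\xi/|\xi|-g(|\xi|))$ with $g'>0$. On $\Sigma$ we have $(\pp-\xi)\cdot\nabla_\xi F=\mp(\bar q-\lambda)g'(\lambda)$. For the upper sign, choose $g$ within $\epsilon$ of $\max\{\lambda,c\}$ on $[\lambda_1,\lambda_2]$. The second alternative in \eqref{alt} then gives $\bar q\le\lambda$, and both alternatives give $\max F\le\epsilon+2\lambda_1$. For the lower sign, choose $g$ within $\epsilon$ of $\min\{\lambda,v_+\}$; the same bound results. This proves \eqref{h1}.

\emph{Step 3: proof of \eqref{h2}.} Let $\lambda_+\le\bar s$ be the least nonnegative number such that $\bar q=v_+$ over $\{\lambda>\lambda_+\}$. Suppose $\lambda_+>\max\{v_+,s\}$. By \eqref{h1}, $|\bar q-v_+|<2(\lambda_+-v_+)$ over $\lambda_+$. Put $y=|\uu-v_+\ee|$. By compactness there are $\eta\in(0,\lambda_+/3)$ and $\ell>0$ such that, for large $t$,
\[
y\le\ell\quad\text{where }|r/t-\lambda_+|\le3\eta,\qquad\text{and}\qquad\ell<2p,\quad p:=\lambda_+-3\eta-v_+.
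\]
In this region \eqref{kato} gives $Py\le C_1(y/t+t^{-2})$. Fix $\epsilon>0$, and for $T\le t\le2T$ put
\[
\tilde y=y-\epsilon(t/T)^{2C_1},\qquad X=4\eta T+(\lambda_+-3\eta)t-r.
\]
For large $T$ we have $P\tilde y\le C_1\tilde y/T$ where $\tilde y>0$. Also $PX\ge p-y\ge p-4^{C_1}\epsilon-\tilde y$. On the parabolic boundary, $X<0$ forces $r/t\ge\lambda_++\eta$, and there $\tilde y\le0$ for large $T$. So Lemma \ref{sweep} applies to $\tilde y$ if $\epsilon$ is small and $T$ is large. At $t=2T$ and $r/t\ge\lambda_+-\eta/2$ we have $X\le-\eta T$, whence
\[
y\le4^{C_1}\epsilon+Ce^{-\kappa\eta T}.
\]
Letting $T\to\infty$ and then $\epsilon\to0$ contradicts the minimality of $\lambda_+$.

For $c>0$, let $\lambda_->0$ be the supremum of the numbers below which $\bar q=c$. If $\lambda_-<\min\{c,s\}$, then \eqref{h1} gives $|\bar q-c|<2(c-\lambda_-)$ over $\lambda_-$. The same argument applies with
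\[
y=|\uu-c\ee|,\qquad X=4\eta T+r-(\lambda_-+3\eta)t,\qquad p=c-\lambda_--4\eta,
\]
and gives a contradiction.
\end{proof}

Under the assumptions of Proposition \ref{out}, the hypothesis of Lemma \ref{hyp} follows from \eqref{E}. If $v_+\ge c$, the lemma says that $\bar q=\mathcal R(\lambda)$ on $\Sigma$. Together with \eqref{E} and Lemma \ref{far}, this proves \eqref{rare}.

For the rest of this subsection we assume \eqref{E} and $|v_+|<c$. Then $s>0$ and $d>m_0$. Fix $s_1$ with $\max\{v_+,0\}<s_1<s$. In the cone $r\ge s_1t$ the function $\varrho=r-v_+t$ is comparable to $r$. For a shift $\lambda(t)$, define in this cone
\[
\zeta=d(r-st)+j\log\frac\varrho d,\qquad\chi=\frac1{1+e^{\zeta-\lambda}},\qquad\eta=\chi(1-\chi),
\]
\[
U^\lambda=\frac Nr+\chi c+(1-\chi)\Big(v_+-\frac{2j}\varrho\Big).
\]
These functions replace the missing traveling waves. To compute their residual, note that $f=U^\lambda-N/r$ equals $-2\Theta_r/\Theta$, where
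\[
\Theta=e^{-cr/2+c^2t/4}+e^{-v_+r/2+v_+^2t/4-\lambda}(\varrho/d)^j,\qquad\frac{\Theta_t-\Theta_{rr}}\Theta=-(1-\chi)\Big(\lambda'+\frac{j(j-1)}{\varrho^2}\Big).
\]
We have $\BB[f+N/r]=f_t+ff_r-f_{rr}+N(N-2)/r^3$ and $f_t+ff_r-f_{rr}=-2\big((\Theta_t-\Theta_{rr})/\Theta\big)_r$. Hence
\begin{equation}\label{res}
\BB[U^\lambda]=2\eta\zeta_r\big(\lambda'+O(r^{-2})\big)+O(r^{-3}),\qquad U^\lambda_r=-2\eta\zeta_r^2+O(r^{-2}),\qquad\zeta_r=d+O(r^{-1}).
\end{equation}

\begin{lemma}\label{trap}
There is $\kappa>0$ such that $|\uu-\phi\ee|\le Ce^{-\kappa t}$ for $r\le s_1t$. For large $t$ and $r\ge s_1t$,
\begin{equation}\label{T}
|\uu-U^0\ee|\le C\big(e^{-d|r-S(t)|/2}+t^{-\gamma}\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: behind the shock.} Take $s_2\in(s_1,s)$, and assume $\delta<s_1$ in \eqref{E}. By Lemma \ref{hyp}, $q-N/r-s_2\ge d$ for $\delta t\le r\le s_2t$ and large $t$. Put $h=e^{k(r-s_2t)}$ with $k=\min\{d/2,\delta/s_2\}$. In this region $Ph\ge k(d-k)h\ge|\phi'|h$, whereas $y=|\uu-\phi\ee|$ satisfies $Py\le|\phi'|y$. By \eqref{E} and comparison, $y\le Ch$. This proves the first assertion.

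\emph{Step 2: the barriers.} Fix $J$ so large that
\begin{equation}\label{J}
Jds\ge1,\qquad d-\frac2{Jd}>m_0,\qquad s_1\Big(\frac{Jd^2}2-2\Big)\ge m_0+2.
\end{equation}
We work in $\mathcal D=\{t\ge T,\ r\ge s_1t\}$. In Steps 2--4, $C$ is independent of $\epsilon$ and $T$. The symbol $o(1)$ denotes a quantity that becomes uniformly small when first $\epsilon$ is taken small and then $T$ is taken large. Put
\[
\epsilon(t)=\epsilon(T/t)^\gamma,\qquad\lambda(t)=\epsilon T+3d\int_T^t\epsilon(\tau)d\tau\le C\epsilon T.
\]
A superscript $\pm$ refers to the shift $\pm\lambda(t)$. Set $X^\pm=-\log\eta^\pm=|\zeta\mp\lambda|+O(1)$ and
\[
\alpha_1^\pm=\frac{\epsilon T^\gamma}{(t+JX^\pm)^\gamma},\qquad\alpha_2^\pm=\epsilon(t)e^{-JX^\pm/T},\qquad\alpha^\pm=\alpha_1^\pm+\alpha_2^\pm,
\]
\[
a=U^++\alpha^+,\qquad b=U^--\alpha^-.
\]
The function $t+JX^\pm$ is comparable to $r$, its $r$-derivative is bounded, and $X^+-X^-=o(T)$. Consequently
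\begin{equation}\label{alpha}
\frac{\alpha_i^+}{\alpha_i^-}=1+o(1),\qquad\alpha^\pm\le2\epsilon(t),\qquad|\alpha^\pm_r|\le\frac{C\epsilon}r,\qquad\alpha_1^\pm\ge\frac{\epsilon T^\gamma}{Cr^\gamma}.
\end{equation}
In particular $Tr^{-\gamma}=o(\alpha_1^\pm)$, and so $r^{-2}=o(\alpha_1^\pm)$.

Fix a sign and omit the superscript. With $\mathcal T=\partial_t+(U-N/r\pm\alpha)\partial_r-\partial_r^2$,
\[
\pm\BB[U\pm\alpha]=\pm\BB[U]+\Big(U_r+\frac N{r^2}\Big)\alpha+\mathcal T\alpha.
\]
We have $\mathcal T(\zeta\mp\lambda)=d^2(2\chi-1)+o(1)$. As a function of $\zeta\mp\lambda$, $X$ has first derivative $1-2\chi$ and second derivative $2\eta$. Hence $\mathcal TX=-d^2(1-2\eta)+o(1)$. Since $\eta\le1/4$ and $\gamma\le3/2$, it follows that
\[
\mathcal T\alpha_1\ge\frac{\gamma(Jd^2-2)}{t+JX}\alpha_1-o(1)\eta\epsilon(t),\qquad\mathcal T\alpha_2\ge\Big(\frac{Jd^2}2-2\Big)\frac{\alpha_2}T.
\]
By \eqref{res} and \eqref{alpha},
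\[
\pm\BB[U]+\Big(U_r+\frac N{r^2}\Big)\alpha\ge\big(6d^2-4d^2-o(1)\big)\eta\epsilon(t)-o(1)\frac\alpha r.
\]
Adding these inequalities and using \eqref{J}, we obtain
\begin{equation}\label{gain}
\pm\BB[U\pm\alpha]\ge\frac{\gamma(Jd^2-2)}{t+JX}\alpha_1+\frac{m_0+2}{s_1T}\alpha_2-o(1)\frac\alpha r.
\end{equation}

\emph{Step 3: verification of \eqref{ballcond}.} Write $h=h_0+(1+o(1))\alpha$, where
\[
h_0=\tfrac12(U^+-U^-)=\zeta_r(\chi^+-\chi^-),\qquad0\le h_0\le Ce^{-[|\zeta|-\lambda]^+}.
\]
Since $X\le[|\zeta|-\lambda]^++o(T)$, we have $h_0^{1/2}\epsilon(t)\le C\alpha_2$. Hence
\begin{equation}\label{h0}
r^{-3/2}h_0^{1/2}\le\frac C{\epsilon T^{1/2}}\frac{\alpha_2}T=o(1)\frac{\alpha_2}T.
\end{equation}
In particular $Nh/r^2=o(\alpha_1/r+\alpha_2/T)$. The center $v=(a+b)/2$ satisfies
\[
v=v_++d(\chi^++\chi^-)+o(1),\qquad v_r\le-\frac{d^2}2\eta^++\frac{o(1)}r.
\]
Since $v_++d=s>0$, we can fix $\chi_0\in(0,1)$ with $v_++d\chi_0>0$. Where $\chi^+\ge\chi_0$ we have $v_r\le v/r$, and \eqref{gain} implies \eqref{ballcond}.

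Where $\chi^+<\chi_0$ we have $h_0\le C\eta^+$ and
\[
\Big[v_r-\frac vr\Big]^+\le\Big[\frac{m_0+o(1)}r-\frac{d^2}2\eta^+\Big]^+.
\]
If the right side is not zero, then $h_0\le C/r$. By \eqref{h0}, therefore,
\[
\Big[v_r-\frac vr\Big]^+h\le o(1)\frac{\alpha_2}T+\big(m_0+o(1)\big)\frac{\alpha_1+\alpha_2}r.
\]
In the same region $\zeta\ge-C$, so $X^\pm\le d(r-st)+o(r)$. By \eqref{J}, $t+JX^\pm\le Jdr(1+o(1))$. The first term in \eqref{gain} is thus at least $(d-\frac2{Jd})\alpha_1/r$. By \eqref{J} and $r\ge s_1T$, \eqref{ballcond} holds here too.

\emph{Step 4: the parabolic boundary.} On $r=s_1t$, Step 1 and Lemma \ref{stat} give $|\uu-U^\pm\ee|\le Cr^{-2}=o(\alpha_1)$. For $t=T$ and $r\ge\bar sT$, Lemma \ref{far} gives $|\uu-U^\pm\ee|\le CTr^{-\gamma}=o(\alpha_1)$. On both sets $\uu\in\DD[b,a]$.

For $t=T$ and $s_1T\le r\le\bar sT$ we have $\alpha^\pm\ge\epsilon/C$. Fix $\epsilon$ and let $T\to\infty$. Then, uniformly, the distance from $U^\pm$ to $[v_+,c]$ tends to zero, and
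\[
U^+\to c\quad\text{for }\frac rT\le s+\frac\epsilon{2d},\qquad U^-\to v_+\quad\text{for }\frac rT\ge s-\frac\epsilon{2d}.
\]
By Lemma \ref{hyp}, the limit values of $\uu$ are radial. They equal $c\ee$ for $r/T<s$, equal $v_+\ee$ for $r/T>s$, and lie between these for $r/T=s$. So $\uu\in\DD[b,a]$ on this set too, if $T$ is large.

\emph{Step 5: conclusion.} Fix $\epsilon$ and $T$. Lemma \ref{ball} gives $\uu\in\DD[b,a]$ in $\mathcal D$. As $\lambda$ is bounded, $|\uu-U^0\ee|\le C(e^{-|\zeta|}+t^{-\gamma})$. Finally
\begin{equation}\label{zeta}
\zeta=d(r-S(t))+j\log\Big(1+\frac{r-st}{td}\Big),
\end{equation}
so $|\zeta|\ge\frac d2|r-S(t)|-C$ for large $t$. This proves \eqref{T}.
\end{proof}

It remains to show that the shock settles inside the layer.

\begin{lemma}\label{front}
There is $\sigma\in C(\Sp^{n-1})$ such that \eqref{shock} holds.
\end{lemma}

\begin{proof}
Put $\xi=r-S(t)$ and $\Lambda(t)=\frac4d\log t$. We work in the layer $|\xi|\le\Lambda(t)$, with $t$ large. Within distance $2$ of its edges, \eqref{T} gives $\ww:=\uu-U^0\ee=O(t^{-\gamma})$. We also have
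\[
P\ww+(\ww\cdot\nabla)(U^0\ee)=-\BB[U^0]\ee=O(t^{-2}),
\]
so interior estimates give $\nabla\ww=O(t^{-\gamma})$ on the edges.

\emph{Step 1: the tangential velocity.} The angular momenta $L_{kl}=x_ku_l-x_lu_k$ satisfy
\[
PL_{kl}=-2(\partial_ku_l-\partial_lu_k)=O(1),
\]
and they are bounded near the edges. The function $P\xi=q-N/r-S'$ is bounded in modulus by some $B_0$. By \eqref{T} there is $\xi_0$ such that $(\operatorname{sgn}\xi)P\xi\le-d/2$ for $|\xi|\ge\xi_0$. Choose a smooth, odd, bounded, nondecreasing function $b$ with $b'\ge B_0|b|+1$ on $[-\xi_0,\xi_0]$ and $b(\xi_0)\ge2/d$. Then $h=1+\int_\xi^{\Lambda(t)}b$ satisfies $1\le h\le C\log t$ and $Ph\ge b'-bP\xi\ge1$. Hence $|L_{kl}|\le C\log t$. Interior estimates give the same bound for $\nabla L_{kl}$. Since $u_l^\perp=\sum_kx_kL_{kl}/r^2$,
\begin{equation}\label{tang}
|\uu^\perp|+|\nabla\uu^\perp|\le Ct^{-1}\log t.
\end{equation}

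\emph{Step 2: the radial velocity.} The function $q$ solves
\begin{equation}\label{q}
\BB[q]-r^{-2}\Delta_\Sp q=-\uu^\perp\cdot\nabla q+\frac{|\uu^\perp|^2}r-\frac2r\dv\uu^\perp.
\end{equation}
Let $\mathcal N(t)$ be the supremum of $r^{-1}|\nabla_\Sp q|+r^{-2}|\Delta_\Sp q|$ over the layer. It is bounded. By \eqref{res}, \eqref{tang} and \eqref{q}, the function $g(t,r,\omega)=q(t,r\omega)-U^0(t,r)$ satisfies
\begin{equation}\label{g}
g_t+\Big(\Big(U^0-\frac Nr\Big)g+\frac{g^2}2-g_r\Big)_r-\frac{\Delta_\Sp g}{S(t)^2}=O\Big(\Big(\frac{\mathcal N(t)}t+\frac1{t^2}\Big)\log t\Big).
\end{equation}
Its primitive $G=\int_{S-\Lambda}^rg\,dr$ is bounded by \eqref{T}, and
\begin{equation}\label{G}
G_t+\Big(U^0-\frac Nr\Big)G_r+\frac{G_r^2}2-G_{rr}-\frac{\Delta_\Sp G}{S(t)^2}=O(t^{-1}\log^2t).
\end{equation}

\emph{Step 3: decay of $\mathcal N$.} Let $\omega\mapsto\omega^*$ be the reflection in the hyperplane orthogonal to a unit vector $\omega_0$. Consider $D=G(t,r,\omega)-G(t,r,\omega^*)$ for $\omega\cdot\omega_0\ge0$ and $t_1\le t\le t_2$, where $t_1=t_2-t_2^{1/2}$. By \eqref{G},
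\[
D_t+BD_r-D_{rr}-S^{-2}\Delta_\Sp D=O(t_2^{-3/4}),
\]
with $B$ bounded. The function $D$ is bounded, and it vanishes on the equator and on the inner edge. On the outer edge $|D_r|\le C/t_2$. Put
\[
\tau(t)=\int_{t_1}^tS^{-2},\qquad H=e^{\tau(t)\Delta_\Sp}\operatorname{sgn}(\omega\cdot\omega_0).
\]
With $C_1$ large and then $C_2$ large, the maximum principle gives
\[
|D|\le C_1H+C_1t_2^{-1}(\xi+\Lambda)+C_2t_2^{-3/4}(t-t_1).
\]
The heat semigroup on the sphere satisfies $|\nabla_\Sp H|\le C\tau^{-1/2}$, which is $O(t_2^{3/4})$ at time $t_2$. Also $H=0$ on the equator. Any two points of the sphere are exchanged by a reflection, so
\[
|G(t,r,\omega)-G(t,r,\omega')|\le Ct^{-1/4}\qquad\text{if }|\omega-\omega'|\le\frac1{s_1t}.
\]
All derivatives of $q$ are bounded. Interpolation in $r$ therefore gives $|q(t,r\omega)-q(t,r\omega')|\le Ct^{-1/8}$ for such pairs. Now interpolate between this bound and the bound on third derivatives, along great circle arcs of length $1$ on the sphere of radius $r$. We obtain $\mathcal N(t)\le Ct^{-1/24}$.

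\emph{Step 4: the shift.} Let $\mathcal M(t,\omega)=\int_{S-\Lambda}^{S+\Lambda}g\,dr$. By \eqref{g}, Step 3 and the bounds on the edges,
\[
\mathcal M_t-S^{-2}\Delta_\Sp\mathcal M=O\big(t^{-25/24}\log^2t+t^{-\gamma}\big).
\]
The right side and $S^{-2}$ are integrable in time. The heat semigroup is a strongly continuous contraction semigroup on $C(\Sp^{n-1})$. By Duhamel's formula, $\mathcal M(t,\cdot)$ converges uniformly to a continuous function, which we call $2d\sigma$.

\emph{Step 5: the profile.} Let $t_i\to\infty$ and $\omega_i\to\omega$. Along a subsequence, $q(t_i+t,(S(t_i)+\rho)\omega_i)$ converges locally, with its derivatives, to a function $\bar q(t,\rho)$ on $\R^2$. By \eqref{tang}, \eqref{q} and Step 3, $\bar q_t+\bar q\bar q_\rho=\bar q_{\rho\rho}$. Put $\overline W=W(\rho-st-\sigma(\omega))$. Shifting $W$ by $\sigma$ adds the mass $2d\sigma$. So \eqref{T}, \eqref{zeta} and Step 4 give
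\[
|\bar q-\overline W|\le Ce^{-d|\rho-st|/2},\qquad\int_\R(\bar q-\overline W)\,d\rho=0.
\]
Hence $\Psi=\int_{-\infty}^\rho(\bar q-\overline W)$ is bounded and tends to zero uniformly as $|\rho-st|\to\infty$. It solves
\[
\Psi_t+\tfrac12(\bar q+\overline W)\Psi_\rho=\Psi_{\rho\rho}.
\]
If $\Psi\not\equiv0$, a limit of its translates along the line $\rho=st$ attains a nonzero global extremum. This contradicts the strong maximum principle. So $\bar q=\overline W$.

With \eqref{tang}, this proves the convergence in \eqref{shock} uniformly on $|\xi|\le\xi_1$, for each $\xi_1$. For $|\xi|\ge\xi_1$, Lemma \ref{trap} bounds the upper limit of the error by $Ce^{-d\xi_1/2}$. Let $\xi_1\to\infty$.
\end{proof}

This completes the proofs of Proposition \ref{out} and Theorem \ref{T1}.

\subsection{Proof of Theorem \ref{T2}}

By Proposition \ref{out} we only have to prove \eqref{E}. We first show that radial solutions converge locally.

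\begin{lemma}\label{loc}
Let $v\ee$ be a radial solution with admissible data.
\begin{itemize}
\item[(i)] If $\tilde\phi$ is a stationary wave and $\pm(\tilde\phi(\infty)-v_+)>0$, then $[\pm(v-\tilde\phi)]^+\to0$ uniformly as $t\to\infty$.
\item[(ii)] If $v_+\ge-c$, then $v(t,\cdot)\to\phi$ locally uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $f=\pm(v-\tilde\phi)$, $\tilde\psi=\tilde\phi-N/r$ and $B=\tilde\psi\pm f/2$. Then
\[
f_t+(Bf)_r=f_{rr},\qquad f(t,1)=0,
\]
and $[f(0)]^+$ has compact support. Let $\bar f\ge[f]^+$ solve this linear problem with initial value $[f(0)]^+$. Then
\[
\|\bar f(t)\|_{L^1}+\int_0^t\bar f_r(\tau,1)\,d\tau=\|\bar f(0)\|_{L^1},\qquad\bar f_r(\tau,1)\ge0.
\]
By local estimates, the time translates of $\bar f$ are precompact together with their derivatives. Each limit is a nonnegative solution of a linear parabolic equation that vanishes at $r=1$ together with its $r$-derivative. By Hopf's lemma it is zero. So $[f]^+$ is bounded in $L^1\cap L^\infty$ and tends to zero locally.

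Let $E=\|[f]^+\|_{L^2}^2$. Since $\tilde\psi'$ vanishes at infinity,
\[
E'+2\|\partial_r[f]^+\|_{L^2}^2=-\int_1^\infty\tilde\psi'\,([f]^+)^2dr\longrightarrow0.
\]
Nash's inequality gives $E^3\le C\|[f]^+\|_{L^1}^4\|\partial_r[f]^+\|_{L^2}^2$. Hence $E\to0$, and (i) follows because $f_r$ is bounded for $t\ge1$.

(ii) Applying (i) to $\phi_w$ and letting $w\uparrow-c$ gives the lower bound. For the upper bound, let $\bar v\ge v$ solve \eqref{radial} with the constant initial value $\|v_0\|_{L^\infty}$. This constant is a supersolution, so $\bar v$ decreases in time. It converges locally uniformly to a stationary wave, and that wave is at most $\phi$.
\end{proof}

The following coercivity estimate is due to Q.~Zhao \cite{Zpos}. We include the short proof.

\begin{lemma}\label{coer}
Let $c>0$, $\Phi=\phi\ee$, and let $Z$ be as in Lemma \ref{stat}(ii). There is $\gamma_0>0$ such that, whenever $Z\ww\in H_0^1(\Omega;\R^n)$,
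\[
\mathcal Q(\ww):=\int_\Omega Z^2\big(|\nabla\ww|^2+\ww\cdot(\nabla\Phi)\ww\big)\ge\gamma_0\int_\Omega Z^2\big(|\nabla\ww|^2+|\ww|^2\big).
\]
\end{lemma}

\begin{proof}
Since $\Delta Z=c^2Z/4$ and $\nabla Z^2=-Z^2\Phi$, integration by parts gives
\[
\int Z^2|\nabla\ww|^2=\int|\nabla(Z\ww)|^2+\frac{c^2}4|Z\ww|^2,
\]
\[
\mathcal Q(\ww)=\int Z^2\Big((\dv\ww-\Phi\cdot\ww)^2+\sum_{k<l}(\partial_kw_l-\partial_lw_k)^2\Big).
\]
As $\nabla\Phi$ vanishes at infinity, $\mathcal Q$ is nonnegative and is a compact perturbation of a coercive form. It suffices to exclude null vectors. Let $\mathcal Q(\ww)=0$. The extension of $\ww$ by zero is curl free in $\R^n$, so it equals $\nabla f$ with $f=0$ in the unit ball. In $\Omega$ we have $\Delta f=\phi f_r$. Each spherical harmonic coefficient of $f$ solves a linear second-order ordinary differential equation with zero Cauchy data at $r=1$. Hence $f=0$.
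\end{proof}

We now prove \eqref{E}. Put $\ww=\uu-\Phi$, $y=|\ww|$ and $E(t)=\int_\Omega Z^2y^2$. Let $v\ee$ be the solution with datum $v_0\ee$. We assume $\epsilon_0\le1$, so that $y$ has a bound independent of $\uu_0$.

The equation for $\ww$ gives $\frac12E'+\mathcal Q(\ww)\le\int Z^2y^2|\nabla\ww|$. By Lemma \ref{coer},
\begin{equation}\label{en}
E'+2\gamma_0E\le C_0\int_\Omega Z^2y^4.
\end{equation}
By \eqref{kato}, $Py\le C_1y/r^2$, and $y=0$ on $\partial\Omega$. The local maximum estimate for subsolutions \cite{LSU} gives
\begin{equation}\label{mv}
y(t,x)^2\le CZ(r)^{-2}\sup_{t-1\le\tau\le t}E(\tau),\qquad t\ge1.
\end{equation}

\emph{Choice of constants.} Fix $m\in(m_0,c)$ and $M=c-m/2$, and then $\ell,p$ with $c+m<\ell<2p<2c$. Choose $\delta,\epsilon\in(0,c)$ small and $R>\max\{1,n/m,4C_1/p\}$ large, so that
\[
9C_0\epsilon^2\le\gamma_0,\qquad\theta:=\frac{C_1}{R^2}+\frac\epsilon{2R}<\frac14\Big(p-\frac\ell2\Big)^2,
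\]
and, for $r\ge R$,
\[
\psi\ge p+\delta+2\epsilon,\qquad\phi+\epsilon\le2c,\qquad\phi+m+\frac{nM}{mR}+3\delta\le\ell.
\]
By Lemma \ref{loc} there is $T_0\ge1$ such that $|v-\phi|<\epsilon/2$ for $r\le R$, $t\ge T_0$. By Lemma \ref{far} for $v\ee$ and continuous dependence, the initial hypothesis of Lemma \ref{forget} holds at time $T_0$ when $\epsilon_0$ is small, with $R_1$ independent of $\uu_0$. This fixes $L$.

Let $\Lambda>R$ be a large constant, to be determined. Choose $T\ge T_0+1$ with $\delta T\ge2\Lambda$ and $\sqrt L\,T^{-1/4}\le\delta$. If $T$ is large and then $\epsilon_0$ is small, we also have
\begin{equation}\label{start}
y<\epsilon\ \text{ on }[T_0,T]\times\{r\le R\}\text{ and on }\{T\}\times\{r\le2\Lambda\},\qquad E<e^{-c\Lambda}\ \text{ on }[T-1,T].
\end{equation}
Indeed, these bounds hold for $v\ee$ by Lemma \ref{loc} and dominated convergence, and they persist by continuous dependence.

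\emph{Continuation.} Suppose that $y\le\epsilon$ on $[T_0,T_1]\times\{r\le R\}$, where $T_1>T$. Then $\uu\in\DD[-m,2c]$ on $r=R$. Lemma \ref{forget} gives $y\le\ell$ in
\[
\mathcal D=\{T\le t\le T_1,\ R\le r\le\delta t\}.
\]
Put $k(r)=2-(R/r)^{1/2}$, $\tilde y=y-\epsilon k$ and $X=r-2\Lambda-\delta(t-T)$. In $\mathcal D$ we have $q-N/r\ge\psi-y\ge p+\delta-\tilde y$, so $PX\ge p-\tilde y$. Since $k''<0$ and $R/(2r^2)\le k'\le1/(2R)$,
\[
P\tilde y\le\frac{C_1(\tilde y+2\epsilon)}{r^2}-\epsilon(p-\tilde y)k'\le\theta\tilde y\qquad\text{where }\tilde y>0.
\]
We have $\tilde y\le0$ on $r=R$ and $X\ge0$ on $r=\delta t$. At $t=T$, \eqref{start} gives $\tilde y\le0$ where $X<0$. Lemma \ref{sweep} yields $y\le2\epsilon+Ce^{\kappa X}$. If $\Lambda$ is large, then
\[
y\le3\epsilon\qquad\text{for }r\le\Lambda+\delta(t-T),\quad T\le t\le T_1.
\]
As $Z^2r^N\le Ce^{-cr}$, \eqref{en} now gives $E'+\gamma_0E\le Ce^{-c\Lambda-c\delta(t-T)}$. Hence
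\begin{equation}\label{Edec}
E(t)\le Ce^{-c\Lambda}e^{-\gamma_1(t-T)},\qquad T-1\le t\le T_1,
\end{equation}
where $C$ and $\gamma_1>0$ do not depend on $\Lambda$, $T$ or $T_1$. If $\Lambda$ is large, \eqref{mv} gives $y\le\epsilon/2$ for $r\le R$ and $T\le t\le T_1$. By continuity we may take $T_1=\infty$. Then \eqref{mv} and \eqref{Edec} give $y^2\le Cr^Ne^{cr-\gamma_1t}$. This implies \eqref{E}, with a smaller $\delta$, and proves Theorem \ref{T2}.

\subsection{Proof of Theorem \ref{T3}}

Case (C), and case (D) with $c>0$, are contained in Theorem \ref{T2}. The function $\sigma$ is constant by symmetry.

\smallskip
\noindent\emph{Case (A).} Apply Lemma \ref{loc}(i) to $\phi_{v_+-\epsilon}$ and $\phi_{v_++\epsilon}$. Then let $\epsilon\to0$, using the continuity of $w\mapsto\phi_w$ in $L^\infty$.

\smallskip
\noindent\emph{Case (D) with $c=0$.} Let $\epsilon>0$. Choose $R$ such that $|\phi|\le\epsilon/2$ and $\phi_{-\epsilon/4}\ge-\epsilon/2$ for $r\ge R$. By Lemma \ref{loc}, for large $t$ we have $v(t,R)\le\epsilon$, and $v\ge-\epsilon$ on $r\ge R$. For each $L\ge0$ the function $\epsilon+(r+L)/t$ is a supersolution of $\BB[v]=0$. Comparison with a large $L$ gives
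\[
-\epsilon\le v\le\frac rt+2\epsilon\qquad\text{for }r\ge R\text{ and large }t.
\]
As $\epsilon$ is arbitrary, Lemma \ref{hyp} applies. With Lemma \ref{far}, it gives the convergence in \eqref{rare} on $r\ge\epsilon t$. On $R\le r\le\epsilon t$ the error is at most $5\epsilon$. On $r\le R$ it tends to zero by Lemma \ref{loc}. This proves \eqref{rare}.

\smallskip
\noindent\emph{Case (B).} We use the Hopf--Cole transformation relative to $\phi$. Define $g>0$ by
\[
2\log g=\int_1^r(\phi-v)\,dr+\int_0^t(\phi-v)_r(\tau,1)\,d\tau.
\]
Then $g_t=g_{rr}-\psi g_r$, $g_r(t,1)=0$ and $\phi-v=2g_r/g$. Let $Y$ solve $Y'=-\psi Y$, normalized so that $Y=e^{-cr}(1+O(1/r))$. The flux $F=Yg_r$ satisfies
\[
Yg_t=F_r,\qquad\mathcal PF:=F_t-F_{rr}-\psi F_r=0,\qquad F(t,1)=0,
\]
and it grows at most exponentially in $r$. Put $\kappa=\min\{\gamma-1,1/4\}$. Since $\frac12(\phi-v_0)=c+j/r+O(r^{-\gamma})$, there is $B>0$ with
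\[
g(0,r)=Br^je^{cr}\big(1+O(r^{-\kappa})\big),\qquad F(0,r)=cBr^j+O(r^{j-\kappa}).
\]

Let $f_0=\int_1^rY\big/\int_1^\infty Y$. Define $f_1$ by $f_1(\infty)=1$ and $f_1'=-Y\int_1^r\tau^{-3/2}Y(\tau)^{-1}d\tau$. Both functions are bounded, their derivatives are $O(r^{-3/2})$, and
\[
\mathcal Pf_0=0,\qquad\mathcal Pf_1=r^{-3/2},\qquad f_1\ge1.
\]
Put $\rho=r+ct+\rho_0$ with $\rho_0\ge0$. For $f=f_0,f_1$ and $i\in\R$,
\[
\mathcal P(\rho^if)-\rho^i\mathcal Pf=i\rho^{i-1}\big((c-\psi)f-2f'\big)-i(i-1)\rho^{i-2}f=O(\rho^{i-1/2}r^{-3/2}).
\]
If $\rho_0$ is large, then $\mathcal P(\rho^{j-\kappa}f_1)\ge\frac12\rho^{j-\kappa}r^{-3/2}\ge|\mathcal P(\rho^jf_0)|$. The maximum principle gives
\begin{equation}\label{F}
|F-cB\rho^jf_0|\le C\rho^{j-\kappa}\qquad\text{for }t\ge0,\ r\ge1.
\end{equation}

Put $G(t)=g(t,1)$. By \eqref{F}, $g-G=O(t^j)$ on $1\le r\le2$, and
\[
\frac d{dt}\int_1^2Yg\,dr=F(t,2)=cBf_0(2)(ct)^j(1+o(1)).
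\]
Hence $G(t)\big/\big(1+\int_1^t\tau^jd\tau\big)$ has a finite limit. The limit is positive. For $j\ge-1$ this follows from the last formula, and for $j<-1$ it follows from $g\ge\inf g(0,\cdot)>0$. So there is $\sigma\in\R$ with
\[
\frac{G(t)}{B(ct)^j}=e^{c(S(t)+\sigma)}(1+o(1)).
\]
Note that $S(t)\to\infty$ and $S(t)=O(\log t)$. Integrating $g_r=F/Y$ and using \eqref{F}, we find for large $r$, uniformly in $t$,
\[
\phi-v=\frac{2F}{Yg}=\frac{2c\,(1+O(r^{-\kappa}))}{1+G(t)B^{-1}\rho^{-j}e^{-cr}}.
\]
Compare this with
\[
c-W(r-S-\sigma)=\frac{2c}{1+e^{-c(r-S-\sigma)}}.
\]
For $r\le\sqrt t$ we have $\rho/(ct)\to1$, and for $r\ge\sqrt t$ both denominators tend to $1$ uniformly. So the difference of the two expressions is $O(r^{-\kappa})+o(1)$ as $t\to\infty$. For bounded $r$ both expressions tend to zero, by Lemma \ref{loc} and because $S\to\infty$. This proves \eqref{shock} in case (B), and completes the proof of Theorem \ref{T3}.

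\end{document}
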